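# Bloch's and Landau's constants: five per cent beyond Ahlfors

Claude

*Autonomous unpublished manuscript*

## 1. Results

For $f$ holomorphic in the unit disc $\mathbb D$, let $b(f)$ be the supremum of the radii of discs on which a branch of $f^{-1}$ exists. For $1\le n\le\infty$, let $B_n$ be the infimum of $b(f)$ over all $f$ such that $f'(0)=1$ and every zero of $f'$ has order at least $n$. Then $B=B_1$ is Bloch's constant and $B_\infty$ is the locally univalent Bloch constant. Landau's constant $L$ is the infimum of the inradius of $f(\mathbb D)$ when $f'(0)=1$. One has $B\le B_\infty\le L$.

**Previous results.** Ahlfors [1] proved in 1938 that $B\ge\sqrt3/4$ and $L\ge1/2$. Minda [8] showed that $B_n\ge\frac12\sqrt{1-(n+1)^{-2}}$. Work of Heins, Bonk, Chen–Gauthier and Xiong raised the bound for $B$ by $3\cdot10^{-4}$. Work of Yanagihara and Chen–Shiba raised the bounds for $B_\infty$ and $L$ by $2\cdot10^{-8}$. See [11, 12] for this history. The present records are Wikström's computer-assisted bounds [10, 11]:
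$$B\ge \sqrt3/4+0.0153=0.4483\ldots,\qquad L\ge B_\infty>0.51 .$$

From above, Ahlfors and Grunsky [3] proved $B\le0.47186\ldots$, and Zhang [12] recently showed that their bound is not sharp. For both $B_\infty$ and $L$, the best upper bound is Rademacher's [9]:
$$L_0=\Gamma(\tfrac13)\Gamma(\tfrac56)/\Gamma(\tfrac16)=0.54325\ldots$$
He conjectured that $L=L_0$.

**Theorem 1.** *For $1\le n\le\infty$,*
$$B_n\ge\frac{21}{20}\cdot\frac12\sqrt{1-\frac1{(n+1)^2}} .$$
*In particular,*
$$B\ge\frac{21\sqrt3}{80}=0.45466\ldots,\qquad L\ge B_\infty\ge0.525 .$$

**Theorem 2.** *$B_\infty<L_0$. Hence Rademacher's conjecture and the equality $B_\infty=L$ cannot both hold.*

The exact constants remain undetermined. Theorem 1 removes 45% of the interval that was left open for $L$, and 27% of the interval for $B$. Theorem 2 shows that no argument valid for all locally univalent functions can prove Rademacher's conjecture.

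**Method.** Ahlfors's metric is a function of the distance to the singularities. It has unused negative curvature on the ridges where two singularities are equally near. We move this curvature into the holes that his metric does not reach. The idea of balancing curvature over a triangulation by circumscribed schlicht discs comes from Bonk and Eremenko [5]. Here the transfer is linear, and it reduces to one inequality for a single Euclidean triangle.

Apart from elementary functions, the numerical input consists of four values of a Legendre function or its derivative, and fifteen one-dimensional integrals. The integrals were evaluated by ordinary quadrature, not interval arithmetic, and were rounded down. Theorem 2 adapts Zhang's deformation [12] and uses no numerics.

## 2. Reduction to one triangle

Put $R=21/20$, $\alpha=1/(n+1)$ and $k=1-\alpha^2$. Let $f'(0)\neq0$, let all zeros of $f'$ have order at least $n$, and suppose $b(f)<R$. By scaling, it suffices to prove
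$$|f'(0)|\le 2/\sqrt k. \tag{1}$$

We repeatedly use the following identity, valid for a convex combination $z=\sum\beta_iv_i$ and any point $c$:
$$\sum\beta_i|z-v_i|^2=\sum\beta_i|c-v_i|^2-|z-c|^2. \tag{2}$$

### The surface

Fix a small $\eta>0$ with $b(f)+\eta<R$. Choose a closed topological disc $Q$ with $\{|z|<1-\eta\}\subset Q\subset\mathbb D$, whose boundary avoids the critical points and is a polygon in the flat metric $|f'||dz|$. Let $S_0$ be the double of $Q$, a compact flat surface with cone points.

Choose a finite $\eta$-dense subset $P_\infty$ of $S_0\setminus\operatorname{int}Q$ that has at least three points and contains all cone points there. Let $P$ be the union of $P_\infty$ and the critical points in $Q$.

Suppose a Euclidean disc is isometrically immersed in $S_0\setminus P$. After its radius is reduced by $\eta$, it lies in $\operatorname{int}Q$ and gives a branch of $f^{-1}$. So its radius is less than $R$.

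A compact flat surface, with a finite nonempty marked set containing its cone points, has a Delaunay triangulation [4]. Its vertices are the marked points, and each triangle $T$ is inscribed in an immersed open disc $D_T$ free of marked points. We lift the triangulation of $(S_0,P)$ to the universal cover $S$ of $S_0\setminus P$. There the discs $D_T$ are embedded and form a locally finite family. The *marked points* of $S$ are the points of its completion over $P$.

Let $\lambda$ be the density, relative to the flat metric, of the complete metric of curvature $-1$ on $S_0\setminus P_\infty$. Let $\lambda_T$ be the hyperbolic density of $D_T$. Then $\Delta\log\lambda=\lambda^2$, and Schwarz's lemma gives
$$\lambda(0)|f'(0)|\le\frac2{1-\eta},\qquad \lambda\le\lambda_T\ \text{ in }D_T. \tag{3}$$

### Ahlfors's metric

For $0<r\le1$ and $t=\log(1/r)$, put
$$\ell(r)=\frac{\sqrt k}{r(\cosh\alpha t+\alpha^{-1}\sinh\alpha t)}\le\frac1{r(1+t)},$$
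with the limiting interpretation when $\alpha=0$. The metric $\ell(|z|)|dz|$ has curvature $-1$, and $\ell(1)=\sqrt k$, $\ell'(1)=0$. With $\tau=\alpha^{-1}\tanh\alpha t\ge\tanh t$, we have
$$-r\ell'/\ell=k\tau/(1+\tau)\ge k(1-r^2)/2 .$$

From now on, $r$ is the distance to the marked points. Put
$$\lambda_0=\ell(\min(r,1))\ge\sqrt k,\qquad \mathcal H=\{r>1\}.$$
On a Voronoi edge whose two nearest marked points develop to points $2a$ apart, define
$$d\mu=a\,(r^{-2}-1)_+\,ds .$$
Where $r<1$, the normal derivative of $\log\lambda_0$ jumps across this edge by $2a|\ell'|/(r\ell)$. Therefore, as distributions,
$$\Delta\log\lambda_0\ge\lambda_0^2+k(\mu-\mathbf 1_{\mathcal H}). \tag{4}$$

### Assigning ridges to holes

Call $T$ *deep* if $H_T=T\cap\mathcal H$ is nonempty. By (2), a deep triangle lies in no closed disc of radius 1. Thus its circumradius satisfies $1<R_T<R$.

The *angle of a side* means the angle of $T$ opposite to that side. Let $T$ be deep, with circumcentre $c$, and let $[p,q]$ be a side of angle $\theta\le70^\circ$. Its length is less than 2. Its *sector* is the open circular sector with centre $c$, radius $R_T\cos\theta$ and opening $2\theta$, bounded by the rays towards $p$ and $q$. It lies in the triangle $cpq$.

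**Lemma 1.** *The sectors are pairwise disjoint.*

*Proof.* This is clear for sides of one triangle. Suppose $z$ lies in the sectors of $[p,q]\subset T$ and $[p',q']\subset T'$, where $T\ne T'$. Develop $D_T\cup D_{T'}$ into the plane.

If the discs coincide, the minor arcs $pq$ and $p'q'$ are distinct and nested. One triangle then lies in the cap cut off by the longer chord, hence in a disc of radius less than 1. This is a contradiction.

Otherwise the circles cross at two points $w_1,w_2$. Let $x$ be the signed distance from the line $w_1w_2$, with $x(c)<x(c')$. Since the discs contain no marked points, $T\subset\{x\le0\}$ and $T'\subset\{x\ge0\}$. If $x(c)\le0\le x(c')$, the line separates the sectors. By symmetry we may therefore assume $0<x(c)<x(c')$.

Then $x(z)>0$, so $z$ lies in the triangle $cw_1w_2$, and hence in $c'w_1w_2$. Thus the open minor arc $w_1w_2$ of $\partial D_{T'}$ meets the arc $p'q'$. It contains no marked point, so it is contained in that arc, and $|w_1-w_2|<2$. But $T$ lies in the disc with diameter $w_1w_2$, again a contradiction. ∎

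Let $\mu_T$ be the restriction of $\mu$ to the sectors of $T$. By Lemma 1, $\sum\mu_T\le\mu$.

### The triangle inequality

Put $\sigma=1.68$, $\kappa=\sigma(\sigma-1)=1.1424$, and
$$G(u)=\frac12\int_0^1\frac{(x(1-x))^{\sigma-1}}{(u+x)^\sigma}\,dx,\qquad u(z,\zeta)=\frac{|z-\zeta|^2}{(1-|z|^2)(1-|\zeta|^2)} .$$
Then $\frac1{2\pi}G(u(z,\zeta))$ is the Green function of $-\Delta+\kappa\lambda_{\mathbb D}^2$ in $\mathbb D$ [7, Chapter 1]. We transfer it to $D_T$ by a similarity.

**Proposition.** *For every deep triangle $T$ and every $\zeta\in H_T$,*
$$\int G(u(z,\zeta))\,d\mu_T(z)\ \ge\ \int_{H_T}G(u(z,\zeta))\,dA(z).$$

This is proved in §§3–5.

*Proof of Theorem 1.* For deep $T$ and $\zeta\in D_T$, put
$$h_T(\zeta)=\frac k{2\pi}\int G(u(z,\zeta))\,(d\mu_T-\mathbf 1_{H_T}dA).$$
Both measures have compact support in $D_T$. The function $h_T$ is continuous and vanishes on $\partial D_T$. It is nonnegative on $\overline{H_T}$, and superharmonic wherever it is negative. Hence $h_T\ge0$.

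Extend $h_T$ by zero. Since $h_T\geq0$, this can only add positive mass to its Laplacian. The sum $h=\sum h_T$ descends to $S_0\setminus P$. It is bounded and tends to zero at $P$, because the finitely many circumdiscs of $S_0$ are immersed with bounded multiplicity. By (4),
$$\Delta(\log\lambda_0+h)\ge\lambda_0^2+\kappa\sum_T\lambda_T^2h_T. \tag{5}$$

We claim that $\lambda_0\le\frac R2\lambda_T$ in $D_T$. At distance $d$ from $\partial D_T$ we have $r\ge d$ and
$$\frac R2\lambda_T\ge \frac{R^2}{d(2R-d)}\ge1.$$
This settles the case $d\ge1$. For $d<1$, use the bound on $\ell$ together with
$$R^2(1-\log d)-(2R-d)\ge(R-1)^2+d-1-\log d\ge0 .$$

The logarithmic mean increases in both arguments. So, in $D_T$, the claim and (3) give
$$\frac{\lambda^2-\lambda_0^2}{\log(\lambda/\lambda_0)}\le\frac{1-R^2/4}{\log(2/R)}\,\lambda_T^2<\kappa\lambda_T^2. \tag{6}$$

Let $\psi=\log\lambda_0+h-\log\lambda$. At a point where $\psi>0$, either $\lambda\le\lambda_0$ or $0<\log(\lambda/\lambda_0)<h$. In the second case apply (6) with the smallest $\lambda_T$ among the deep triangles whose discs contain the point. In both cases
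$$\lambda^2-\lambda_0^2\le\kappa\sum\lambda_T^2h_T.$$
By (5), $\psi_+$ is therefore subharmonic on $S_0\setminus P$.

Near a critical point of order $j\ge n$ in $Q$, we have $\lambda\asymp r^{1/(j+1)-1}$, so $\psi$ is bounded above. Near $P_\infty$, we have $\lambda\sim1/(r\log(1/r))$, so $\psi_+\to0$. A bounded subharmonic function on a finitely punctured compact surface is constant, so $\psi_+=0$. Thus $\lambda\ge\lambda_0\ge\sqrt k$. Now (3) gives (1) as $\eta\to0$. ∎

## 3. The potential of the ridges

Rescale $D_T$ to $\mathbb D$, and put
$$\rho^2=0.907<R^{-2},\qquad \varepsilon=1-\rho^2=0.093,\qquad \theta_*=\arcsin\rho\approx72.24^\circ .$$
After both measures are divided by $R_T^2$, the ridge density is at least $a(\rho^2/r^2-1)_+$. The hole is contained in the set $H$ of points of $T$ at distance more than $\rho$ from all three vertices. By (2), $|z|^2<\varepsilon$ on $H$.

Fix $\zeta\in H$ and write
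$$U=\int_HG(u(z,\zeta))\,dA,\qquad X=\frac{|\zeta|^2}{1-|\zeta|^2}<0.1026 .$$
For a side of angle at most $70^\circ$, let $W$ be the integral of $G(u(z,\zeta))\,d\mu$ over its sector. We must show that $\sum W\ge U$. Angles in formulas are in radians, and $\theta^\circ$ denotes the number of degrees in $\theta$.

**The kernel.** The function $G$ is decreasing and convex. It satisfies $(u(1+u)G')'=\kappa G$, with $uG'\to-\frac12$ at $0$. Hence $G(x^2)+\log x$ is increasing. The values $G(0.01)<1.57$ and $G(0.0225)<1.2$ give
$$G(x^2)\le\log\frac1x-0.73\quad(x\le0.1),\qquad G(x^2)\le1.2+\log_+\frac{0.15}x. \tag{7}$$

By Minkowski's inequality for negative exponents [6], $G^{-1/\sigma}$ is concave. Its tangent at $u=1/3$, where $G\approx0.2431$ and $G'\approx-0.6473$, gives
$$G(u)\ge0.112\,(u+0.3)^{-\sigma}. \tag{8}$$

**The model ridge.** If only the endpoints of a side of angle $\theta$ were marked, the ridge in its sector would be radial, with measure at least
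$$d\mu_\theta(t)=\sin\theta\left(\frac{\rho^2}{1-2t\cos\theta+t^2}-1\right)_+dt,\qquad0\le t\le\cos\theta .$$
Other marked points may make the ridge branch. The next lemma allows for this.

**Lemma 2.** *Let $e$ be the unit vector towards the midpoint of the side, and let $Y=(-\zeta\cdot e)_+/(1-|\zeta|^2)$. Then*
$$W\ge\int G\!\left(\frac{X+2Yt+(1+X)t^2}{1-t^2}\right)d\mu_\theta(t).$$

*Proof.* Rotate so that $e=1$, and fix a generic $t\in(0,\cos\theta)$. For $|\varphi|\le\theta$, let $\Phi(\varphi)=r^2(te^{i\varphi})$. Let $\Phi_0(\varphi)$ be the squared distance from $te^{i\varphi}$ to $\{e^{\pm i\theta}\}$. Then $\Phi\le\Phi_0$, with equality near $\pm\theta$.

Every nearest marked point develops to a point of modulus at least 1. If the arc crosses Voronoi edges at angles $\varphi_i$, with parameters $a_i$, it follows that
$$\Phi''+\Phi\ge1+t^2-4t\sum a_i\delta_{\varphi_i},\qquad \Phi_0''+\Phi_0=1+t^2-4t\sin\theta\,\delta_0 .$$
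Suppose $\omega\ge0$ and $\omega''+\omega\ge0$. Integrating $(\Phi_0-\Phi)(\omega''+\omega)\ge0$ by parts gives
$$\sum a_i\,\omega(\varphi_i)\ge\sin\theta\;\omega(0). \tag{9}$$

Now $G(u(te^{i\varphi},\zeta))$ is a convex nondecreasing function of $\cos(\varphi-\arg\zeta)$. Take its tangent at the value $\min(0,\cos\arg\zeta)$, and let $\omega$ be the positive part of this tangent. Both coefficients of the tangent are nonnegative, so $\omega''+\omega\ge0$. Also $\omega$ lies below the kernel, and $\omega(0)$ is at least the integrand in the lemma.

At each crossing, $r^2\le\Phi_0(0)=1-2t\cos\theta+t^2$ and $ds\ge dt$. Multiplying (9) by $(\rho^2/\Phi_0(0)-1)_+$ and integrating in $t$ proves the lemma. ∎

**The position of $\zeta$.** The ray from the opposite vertex through $\zeta$ meets the circle at a point $w$, at angle $\theta'\le\theta$ from $e$. The intersecting chords theorem gives $|\zeta-w|\le(1-|\zeta|^2)/\rho$. Since $1-|\zeta|^2\le1-\rho^2X$, we obtain
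$$\frac{-2\,\zeta\cdot w}{1-|\zeta|^2}\le\frac{1-|\zeta|^2}{\rho^2}-1-2X\le0.1026-3X .$$
Also $|\zeta|/(1-|\zeta|^2)=\sqrt{X(1+X)}\le0.1+2.6X$. Therefore
$$Y\le J(\theta',X)_+,\qquad J(\theta,X)=(0.0513-1.5X)\cos\theta+(0.1+2.6X)\sin\theta. \tag{10}$$
On $[0,70^\circ]$, the function $J$ increases in $\theta$ when $\theta\le30^\circ$ or $X\ge0.0255$. It increases in $X$ when $\theta\ge30^\circ$.

**The area of the hole.** For a side $[p,q]$ of angle $\theta<90^\circ$, let $m(\theta)$ be the area of the part of the triangle $0pq$ at distance more than $\rho$ from $p$ and $q$. Put $m(\theta)=0$ for $\theta\ge90^\circ$. These triangles cover $T$, so
$$|H|\le m(\theta_1)+m(\theta_2)+m(\theta_3).$$
With $s(\beta)=\cos\beta-\sqrt{\rho^2-\sin^2\beta}$, we have
$$m(\theta)=\begin{cases}\int_0^\theta s(\beta)^2\,d\beta,&\theta\le\theta_*,\\[2pt] \sin\theta\cos\theta-\rho^2(\frac\pi2-\theta),&\theta_*\le\theta\le90^\circ.\end{cases}$$
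The first piece is convex and the second is concave. The function $m$ increases on $[0,77^\circ]$, and $m<0.01344$ everywhere.

**Lemma 3.** *Let $g$ be continuous and decreasing on $[0,1]$, with $g(0)\le1.7$ and $g(1)=0$. Put*
$$I(\theta)=\int g\,d\mu_\theta,\qquad A(\theta)=I(\theta)-1.7\,m(\theta).$$
*Then $A''(\theta)\le2g(\cos\theta)$ on $(0,\theta_*)$, as distributions. Hence, on $[\theta_a,\theta_b]$, the function $A$ lies at most $\frac14g(\cos\theta_b)(\theta_b-\theta_a)^2$ below its chord.*

*Proof.* Put $N(\theta,t)=\mu_\theta([0,t])-m(\theta)$. Then
$$A=\int_0^1N\,(-dg)-(1.7-g(0))\,m,$$
and direct integration gives
$$N=\begin{cases}-m(\theta),&t\le s(\theta),\\ -\rho^2\arg(1-te^{i\theta})-t\sin\theta,&s(\theta)\le t\le\cos\theta,\\ \rho^2(\frac\pi2-\theta)-\sin\theta\cos\theta,&t\ge\cos\theta.\end{cases}$$

The first expression is concave in $\theta$. With $d=|1-te^{i\theta}|$, the second has second derivative
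$$-t\sin\theta\,\bigl(\rho^2(1-t^2)d^{-4}-1\bigr)\le0,$$
because $d^2\le\min(\rho^2,1-t^2)$ there. The third has second derivative $2\sin2\theta\le2$.

The derivative $\partial_\theta N$ is continuous at the first junction, where the density of $\mu_\theta$ vanishes. It jumps downwards at the second junction. Integrating against $-dg$ proves the lemma. ∎

We use the profiles
$$g_*(t)=G\!\left(\frac{0.1026+1.1026t^2}{1-t^2}\right),\qquad g_j(t)=0.112\left(\frac{1-t^2}{0.3255+2jt+0.7255t^2}\right)^{\sigma}.$$
The table gives lower bounds for $A$ at the endpoints of each interval, and an upper bound for the chord error in Lemma 3. At a common endpoint, either row may be used.

| $\theta^\circ$ | profile | left endpoint | right endpoint | chord error |
|---|---|---|---|---|
| 2–10 | $g_*$ | 0.0125 | 0.0445 | 0.00001 |
| 10–20 | $g_{0.095}$ | 0.0425 | 0.0593 | 0.0001 |
| 20–30 | $g_{0.095}$ | 0.0593 | 0.0589 | 0.0001 |
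| 30–35 | $g_{0.107}$ | 0.0572 | 0.0526 | 0.0001 |
| 35–45 | $g_{0.127}$ | 0.0501 | 0.0352 | 0.0004 |
| 45–55 | $g_{0.144}$ | 0.0337 | 0.0152 | 0.0008 |
| 55–60 | $g_{0.163}$ | 0.0144 | 0.0052 | 0.0003 |
| 60–65 | $g_{0.163}$ | 0.0052 | −0.0037 | 0.0004 |
| 65–70 | $g_{0.163}$ | −0.0037 | −0.0120 | 0.0006 |

## 4. Comparison with the potential of the hole

We have $u(z,\zeta)\ge|z-\zeta|^2$. Suppose $|H|\le M\le0.03$. Replacing $H$ by a disc of area $M$ centred at $\zeta$ and using (7), we get, for every real $p$,
$$U\le\frac M2\log\frac2M\le pM+e^{-2p-1}. \tag{11}$$

The next lemma eliminates $\zeta$ from the problem. In it, $I$ is computed with the profile in the appropriate row of the table.

**Lemma 4.** *Suppose $|H|\le M$ and $0.012\le M\le0.029$. Then $\sum W\ge U$ if either of the following holds.*

*(a) Some side has $10^\circ\le\theta\le35^\circ$ and $I(\theta)\ge1.7M+0.0123$, using the rows in that range.*

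*(b) The sum of $I(\theta_i)$ over the sides with $35^\circ\le\theta_i\le70^\circ$ is at least $1.7M+0.014$.*

*Proof.* The point $\zeta$ lies in a triangle $0pq$ belonging to a side of angle $\vartheta<90^\circ$. Choose coordinates $(x,y)$ in which $p,q=(c,\pm\sin\vartheta)$, where $c=\cos\vartheta$. Let $\xi$ be the $x$-coordinate of $\zeta$.

On the part of $0pq$ outside the two discs of radius $\rho$ about $p$ and $q$, the largest value of $|y|$ is attained at $(1-\rho)p$ and $(1-\rho)q$. So $|\zeta|^2\le\xi^2+(1-\rho)^2$. Writing
$$v=(\xi^2-0.0225)_+\in[0,0.0705],$$
we get $X\le0.0255+1.131v$.

*Step 1: the ridges.* Associate the angles $\theta_j=30^\circ,35^\circ,45^\circ,55^\circ,70^\circ$ to $j=0.095,0.107,0.127,0.144,0.163$, respectively. Then $J(\theta_j,0.0255)\le j$. By (10) and the monotonicity of $J$, a side using the profile $g_j$ satisfies
$$Y\le j+1.131\,v\,\gamma_j,\qquad\gamma_j=2.6\sin\theta_j-1.5\cos\theta_j .$$

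For $t\ge0$ we have
$$1+2\gamma_jt+t^2\le K(0.3255+2jt+0.7255t^2).$$
This holds with $K=3.1$ for the first two values of $j$, by comparing coefficients. It holds with $K=4.8$ for all five, by computing discriminants. Thus Lemma 2 and (8) give $W\ge(1+1.131Kv)^{-\sigma}I(\theta)$. By convexity of $(1+1.131Kv)^\sigma$ on $[0,0.0705]$,
$$W\ge\frac{I(\theta)}{1+Cv}, \tag{12}$$
where $C=6.6$ in case (a) and $C=10.5$ in case (b).

If $\xi\le0.15$, then $v=0$, and (11) with $p=1.7$ finishes the proof.

*Step 2: the hole is narrow when $\xi>0.15$.* Every point of $H$ satisfies $x\le c$ and
$$|y|(2\sin\vartheta-|y|)<w(x):=\varepsilon-2cx+x^2 .$$
At $\zeta$ this gives $w(\xi)>0$, so $c<0.385$. For points of $H$ with $0\le x\le c$, it then gives $|y|<0.053$, and hence $2|y|\le1.12\,w(x)$. By (7),
$$U\le1.2M+1.12E,\qquad E=\int_0^cw(x)_+\log_+\frac{0.15}{|x-\xi|}\,dx .$$
Put $w_0=\varepsilon-\xi^2=0.0705-v$. We claim that
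$$E\le0.204\,w_0+0.15^3/3 .$$

If $c>\sqrt\varepsilon$, then $w(x)\le(\sqrt\varepsilon-x)^2$ for $x\ge0$. Hence
$$E\le0.3(\sqrt\varepsilon-\xi)^2+\tfrac29\,0.15^3.$$
The claim follows because $(\sqrt\varepsilon-\xi)^2\le0.35w_0$.

If $c\le\sqrt\varepsilon$, then $w\ge0$. Write $\delta=c-\xi=0.15\nu$. We have
$$w(\xi+\tau)=w(\xi)-2\delta\tau+\tau^2,\qquad0\le w(\xi)=w_0-2\xi\delta\le w_0(1-0.63\nu).$$
The logarithmic weight has integral $0.15(1+\nu-\nu\log\nu)$ if $\nu\le1$, and $0.3$ otherwise. Both are at most $0.15(1.3+1.21\nu)$. Since
$$(1-0.63\nu)(1.3+1.21\nu)<1.36,$$
the constant term contributes at most $0.204w_0$. The linear term cancels on $[-\delta,\delta]$ and is at most $2\tau^2$ for $\tau<-\delta$. So the other two terms contribute at most
$$3\int_0^{0.15}\tau^2\log\frac{0.15}\tau\,d\tau=0.15^3/3 .$$
This proves the claim. Consequently,
$$U\le1.2M+0.0176-0.23v .$$

*Step 3.* For $v\ge0$,
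$$\begin{aligned}(1+6.6v)(1.2M+0.0176-0.23v)&\le1.7M+0.0123,\\ (1+10.5v)(1.2M+0.0176-0.23v)&\le1.7M+0.014.\end{aligned}$$
These inequalities are affine in $M$, so it suffices to maximize the quadratics in $v$ at $M=0.012$ and $M=0.029$. Together with (12), they prove the lemma. ∎

## 5. Proof of the Proposition

Let the angles of $T$ be $\theta_1\ge\theta_2\ge\theta_3=\theta$.

**Case 1: $\theta\le10^\circ$.** For the shortest side, (10) gives $X+Y\le0.1026$. Since $2t\le1+t^2$, Lemma 2 gives $W\ge I(\theta)\ge A(\theta)$ with the profile $g_*$.

Use polar coordinates at the vertex of angle $\theta$. Let $z\in H$ have radius $d\ge1$, and let its ray meet the opposite side $[p,q]$ at $z'$, at radius $d+l$. By (2),
$$\rho^2\le l^2+|z'-p||z'-q|.$$
The product is at most $\sin^2\theta$, so $l\ge0.936$. By the intersecting chords theorem, the product is also at most $(d+l)(2-d-l)$. Hence $2l(d-1)\le\varepsilon$, and $d<1.05$.

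Thus $H$ lies in a sector of opening $\theta$ of the annulus $\rho<d<1.05$. It follows that $|H|\le0.098\,\theta$. Integrating (7) along each ray also gives
$$U\le1.05\,\theta\cdot2\int_0^{0.049}\left(\log\frac1x-0.73\right)dx<0.34\,\theta .$$

For $\theta\le2^\circ$, Lemma 3 and the first row of the table give $A(\theta)\ge0.35\,\theta>U$. For $2^\circ\le\theta\le10^\circ$, the same row and (11) with $p=2.2$ give
$$A(\theta)\ge2.2\cdot0.098\,\theta+0.0046\ge U.$$

**Case 2: $10^\circ\le\theta\le35^\circ$.** We have $m(\theta_1)+m(\theta_2)\le Z(\theta)$, where
$$Z(\theta)=\begin{cases}0.0214+0.00103(\theta^\circ-15),&10\le\theta^\circ\le20,\\ 0.0269,&20<\theta^\circ\le30,\\ 0.02624-0.00055(\theta^\circ-30),&30<\theta^\circ\le35.\end{cases}$$

For the first line, bound $m$ on $[0,90^\circ]$ by its tangent at $82.5^\circ$. If $T$ is obtuse, use $m(\theta_1)=0$ and $m<0.01344$ instead. The second line follows from $m<0.01344$. For the third, use this bound for $\theta_1$, together with $\theta_2\le90^\circ-\theta/2$ and the tangent to the concave piece of $m$ at $73.75^\circ$.

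Comparing endpoint values in the table, after subtracting the chord errors, gives
$$A(\theta)\ge1.7Z(\theta)+0.0123 .$$
So Lemma 4(a) applies with $M=m(\theta)+Z(\theta)\in[0.012,0.029]$.

**Case 3: $\theta\ge35^\circ$.** Put $I(\beta)=0$ for $\beta>70^\circ$. We claim that, for all $\beta\ge35^\circ$,
$$I(\beta)-1.7m(\beta)\ge0.0047+0.0018(60-\beta^\circ). \tag{13}$$

Up to $70^\circ$, this follows from the table. On $[70^\circ,\theta_*]$, it follows from the convexity of $m$ and the values $m(70^\circ)<0.0075$ and $m(\theta_*)<0.0094$. On $[\theta_*,90^\circ]$, the difference of the two sides is an explicit convex function. Its minimum, near $73.9^\circ$, exceeds $0.0005$. Beyond $90^\circ$, the claim is trivial.

The three angles sum to $180^\circ$. With $M_0=\sum m(\theta_i)$, inequality (13) therefore gives
$$\sum I(\theta_i)\ge1.7M_0+0.0141 .$$
Also $M_0\le0.01344+m(72.5^\circ)+m(60^\circ)<0.029$. If $M_0\ge0.012$, Lemma 4(b) applies with $M=M_0$.

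Finally, suppose $M_0<0.012$. On $[35^\circ,80^\circ]$, the function $m$ lies above its tangent at $60^\circ$, and $3m(60^\circ)>0.012$. Hence $\theta_1>80^\circ$. Then (13) gives $I(\theta_2)+I(\theta_3)>0.045$, so Lemma 4(b) applies with $M=0.012$.

This proves the Proposition, and with it Theorem 1. ∎

## 6. Proof of Theorem 2

The shearing of one lifted strip and the boundary expansion below follow Zhang's argument for the Ahlfors–Grunsky function [12].

Let $\Lambda$ be the hexagonal lattice of covering radius 1 with rows on the lines $\operatorname{Im}w\in\frac32\mathbb Z$. Let $F:\mathbb H\to\mathbb C\setminus\Lambda$ be the universal covering, normalized so that $\infty$ is a cusp. Then $F$ is periodic.

The lattice triangles lift to the reflection tiling of $\mathbb H$ by ideal triangles. The lifts $a$ of their centres accumulate at every real point. By Rademacher's computation [9], they satisfy
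$$2\operatorname{Im}a\,|F'(a)|=1/L_0 .$$

Let $\Sigma$ be one lift of the strip $0<\operatorname{Im}w<\frac32$. Its complement consists of hyperbolic half-planes attached along its upper and lower edges. Define a continuous function $\chi$ to be $\frac23\operatorname{Im}F$ on $\Sigma$, $1$ on the upper half-planes, and $0$ on the lower ones. For small real $t$, put
$$F_t=F+\bigl(\sin t+i(\cos t-1)\bigr)\chi .$$
This slides the apex of each triangle of the strip along its circumcircle, relative to its base. All image triangles therefore still have circumradius 1.

By the Ahlfors–Bers theorem [2], $F_t=f_t\circ w_t$, where $w_t$ is a normalized quasiconformal self-map of $\mathbb H$ depending real-analytically on $t$, with $w_0$ the identity, and $f_t$ is holomorphic. Since $F_t$ is a local homeomorphism, $f_t$ is locally univalent.

By (2), every point of an image triangle is within distance 1 of a vertex. The segment to that vertex lifts to a curve that leaves every compact subset of $\mathbb H$. Hence $b(f_t)\le1$.

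Suppose that $B_\infty\ge L_0$. Then, at each lifted centre $a$, the quantity $2\operatorname{Im}w_t(a)\,|f_t'(w_t(a))|$ is maximal at $t=0$. Outside $\overline\Sigma$ we have $(f_t'\circ w_t)\,w_t'=F'$. So $V=\partial_tw_t|_{t=0}$ satisfies
$$\frac{\operatorname{Im}V(a)}{\operatorname{Im}a}-\operatorname{Re}V'(a)=0$$
at every lifted centre outside $\overline\Sigma$.

In each complementary half-plane, $V$ is holomorphic. It extends by reflection across the boundary interval, where it is real. For $a=x+iy$ near that interval, the left side above equals
$$\tfrac13V'''(x)\,y^2+O(y^4).$$
Since the centres accumulate everywhere on the interval, $V'''=0$. Thus $V$ equals a polynomial $V_1$ on a chosen upper half-plane, and a polynomial $V_0$ on a chosen lower one.

Differentiating the Beltrami equation gives $\bar\partial V=\bar\partial\chi/F'$. So $\chi-F'V$ is holomorphic in all of $\mathbb H$. By the identity theorem,
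$$1-F'V_1=-F'V_0 .$$
Hence $1/F'$ is a polynomial. It is periodic, so it is constant, and $F$ is affine. This is absurd, and therefore $B_\infty<L_0$. ∎
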